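\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\p}{\mathfrak p}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ml}{\operatorname{ML}}

\title{On the Cancellation Problem for Generalised Danielewski varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh and Gupta, extending work of Dubouloz, showed that generalised Danielewski varieties over an arbitrary field give counterexamples to the Cancellation Problem in every dimension $\geqslant 2$. We give a short and self-contained proof of their theorem. The varieties are distinguished by means of the singular locus of a single associated graded ring, and their cylinders are identified by two changes of variables.
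\end{abstract}

\section{Introduction}

In what follows, $k$ is a field of any characteristic and rings are commutative with $1$. For a ring $D$, we write $D^{*}$ for its unit group and $D^{[n]}$ for a polynomial ring over $D$ in $n$ indeterminates.

We are concerned with the following question, known as the Cancellation Problem.

\medskip
\noindent
{\bf Question 1.} Is an affine $k$-domain $D$ determined up to isomorphism by the $k$-algebra $D^{[1]}$?

\medskip

For curves it is (\cite{aeh}). Danielewski (\cite{dan}) found complex surfaces for which it is not. His examples were carried over to all fields by Crachiola (\cite{cra1}) and, over $\mathbb C$, to higher dimensions by Dubouloz (\cite{dub}).

Let $m\geqslant 1$ and $R:=k[t_1,\ldots,t_m]=k^{[m]}$. For $r=(r_1,\ldots,r_m)\in\Z^m$, put $t^r:=t_1^{r_1}\cdots t_m^{r_m}$. A {\it generalised Danielewski variety} is the spectrum of a ring
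$$
B(r,F):=\frac{R[U,V]}{(t^rU-F(V))},
$$
where $r\in\Z^m_{\geqslant 1}$ and $F\in R[V]$ is monic of degree $d>1$. Let $F_V$ be the derivative of $F$ with respect to $V$. Ghosh and Gupta proved the following (\cite[Theorem B]{gg}).

\medskip
\noindent
{\bf Theorem A.} Let $F\in R[V]$ be monic of degree $d>1$ and let $r,s\in\Z^m_{\geqslant 1}$.
\begin{enumerate}
\item[\rm(i)] If $r\in\Z^m_{>1}$ and $s$ is not a permutation of $r$, then $B(r,F)\ncong_k B(s,F)$.
\item[\rm(ii)] If $(F,F_V)=R[V]$, then $B(r,F)^{[1]}\cong_k B(s,F)^{[1]}$.
\end{enumerate}

In \cite{gg}, part (i) is split into two cases, according as some $s_i$ equals $1$ or not. Both depend on a computation of the Makar-Limanov invariant, which passes five times to an associated graded ring and includes an induction on $m$ starting from \cite[Lemma 3.5]{com}. Part (ii) is obtained there by computing the ring of invariants of an exponential map. In characteristic zero, Gaifullin (\cite{gai}) derives the Makar-Limanov invariant for $F\in k[V]$ from the rigidity of the hypersurface $t^r=F(V)$, which he reduces to the Riemann--Hurwitz formula. Recent work on larger families also uses chains of filtrations (\cite{evd}) or additive group actions on the cylinder (\cite{saha}, \cite{gp}).

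In this paper we reprove Theorem A (Theorems \ref{iso} and \ref{stable}) using only textbook commutative algebra. The leading terms in $V$ of the elements of $B(r,F)$ span the ring $B(r,V^d)$. The main observation is that, when $r\in\Z^m_{>1}$, {\it the singular locus of $B(r,V^d)$ is exactly the divisor $t_1\cdots t_m=0$}. Automorphisms must preserve this divisor, and so one passage to a graded ring is enough. No induction on $m$, no rigidity theorem for curves and no theory of exponential maps is required. The same leading terms then determine the monomial $t^r$, which settles both cases of (i) at once. For (ii), a change of variables reduces the problem to a linear equation with unimodular coefficients.

Several ingredients come from earlier work. The choice of weights in Theorem \ref{fix} is the homogenization technique of Makar-Limanov (cf. \cite{ml}), in the characteristic-free form of \cite{dhm} and \cite{cra}; we prove what we need of it. The filtration by the degree in $V$ is the last of the filtrations used in \cite[Theorem 3.4(a)]{gg}, and Alhajjar (\cite{alh}) based his treatment of the case $m=1$ in characteristic zero on it. That singular divisors restrict the additive group actions on a non-normal toric variety is known in characteristic zero (\cite{bg}). Lemma \ref{cyl} is an algebraic form of Danielewski's fibre product argument. Its substitution $V\mapsto V+aW$ occurs in Russell's explicit isomorphism (see \cite{sy}), in \cite{mjp} and in \cite{gg}.

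Section 2 fixes terminology, and section 3 contains the proofs. The results of \cite{gg} on Asanuma varieties are not discussed here.

\section{Preliminaries}

The letters $U,V,W,Y$ stand for indeterminates. We shall use the following standard facts.

\begin{lem}\label{std}
\begin{enumerate}
\item[\rm(i)] Let $D$ be a domain. Then $D[V]^{*}=D^{*}$. If $D[f]=D[V]$, then $f=\alpha V+\beta$ with $\alpha\in D^{*}$ and $\beta\in D$.
\item[\rm(ii)] Let $\p$ be a prime ideal of $S=k^{[n]}$. Then $S_{\p}$ is regular. If $0\neq g\in\p^2$, then $S_{\p}/(g)$ is not regular.
\end{enumerate}
\end{lem}

Part (i) follows by comparing degrees. For the regularity of $S_{\p}$ see \cite[Theorem 19.5]{mat}. Passing to $S_{\p}/(g)$ lowers the dimension but not the embedding dimension, which gives the last assertion.

\medskip
\noindent
{\bf Definition.} For a $k$-algebra $D$, let $\G(D)$ be the group of $k[W]$-algebra automorphisms of $D[W]$ which reduce to the identity modulo $W$.

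\medskip
\noindent
{\bf Definition.} Let $C=\bigoplus_{q\in\Q}C_q$ be a graded $k$-algebra, and let $f_q$ denote the component in $C_q$ of $f\in C$. For $f\neq0$, the {\it weight} $\wt(f)$ is the largest $q$ with $f_q\neq 0$, and the corresponding component $\overline f$ is the {\it leading form} of $f$. We put $\wt(0)=-\infty$. For a subalgebra $D$ of $C$, the leading forms of its elements span the graded subalgebra
$$
\gr(D):=\bigoplus_{q\in\Q}\{f_q \mid f\in D,\ \wt(f)\leqslant q\}\subseteq C.
$$

An endomorphism $\Phi$ of $D$ which does not increase weights induces a graded endomorphism $\overline\Phi$ of $\gr(D)$, given by $\overline\Phi(f_q)=\Phi(f)_q$ whenever $\wt(f)\leqslant q$. This is well defined, because $f_q=0$ forces $\wt(\Phi(f))<q$. The construction respects composition and the identity.

\section{Generalised Danielewski Varieties}

Fix $r\in\Z^m_{\geqslant1}$ and a monic $F\in R[V]$ of degree $d>1$. Put
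$$
B:=B(r,F),\qquad \tau:=t_1\cdots t_m,\qquad L:=R[\tau^{-1}],
$$
and let $u,v$ be the classes of $U,V$ in $B$. Then $B[\tau^{-1}]=L[v]=L^{[1]}$, with $u=t^{-r}F(v)$. By $\deg$ we mean the degree in $v$. For $n=i+dj$ with $0\leqslant i<d$ and $j\geqslant 0$, put $e_n:=v^iu^j$. The leading term of $e_n$ in $L[v]$ is
\begin{equation}\label{lead}
\overline{e_n}=t^{-\lfloor n/d\rfloor r}\,v^n .
\end{equation}

\begin{lem}\label{basis}
The elements $e_n$, $n\geqslant 0$, form an $R$-basis of $B$, and $B$ embeds in $L[v]$. The coefficients of $v^n$ in the elements of $B$ of degree $\leqslant n$ form the $R$-module $t^{-\lfloor n/d\rfloor r}R$. In particular, $B\cap L=R$.
\end{lem}

\begin{proof}
As $F-t^rU$ is monic in $V$, the ring $B$ is free over $R[U]$ with basis $1,v,\ldots,v^{d-1}$. Hence the $e_n$ form an $R$-basis. If $a_0,\ldots,a_n\in R$ and $a_n\neq0$, then by \eqref{lead} the image of $a_0e_0+\cdots+a_ne_n$ in $L[v]$ has leading term $a_n\overline{e_n}$. The other assertions follow.
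\end{proof}

Applying the lemma to $V^d$ in place of $F$, we identify $B(r,V^d)$ with
$$
E:=R[v,\,t^{-r}v^d]=\bigoplus_{n\geqslant0}R\,\overline{e_n}\subseteq L[v].
$$
The hypothesis $r\in\Z^m_{>1}$ enters only through the next lemma.

\begin{lem}\label{sing}
If $r\in\Z^m_{>1}$, then every $\Psi\in\G(E)$ fixes $t_1,\ldots,t_m$.
\end{lem}

\begin{proof}
We have $E[W]=R[U,V,W]/(g)$, where $g=t^rU-V^d$. A prime ideal $\p$ of $R[U,V,W]$ containing $g$ and some $t_i$ also contains $V$. Since $r_i,d\geqslant2$, it follows that $g\in\p^2$. On the other hand, $E[W][\tau^{-1}]=L[v,W]$ is regular. By Lemma \ref{std}(ii), the primes at which $E[W]$ is not regular are therefore exactly those containing $\tau$.

The automorphism $\Psi$ permutes these primes, so the ideals $(\tau)$ and $(\Psi(\tau))$ have the same radical. Thus each $\Psi(t_i)$ divides a power of $\tau$. It is then a unit of $L[v,W]$, and so does not involve $W$. Setting $W=0$ gives $\Psi(t_i)=t_i$.
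\end{proof}

We now transfer this property from $E$ to $B$.

\begin{thm}\label{fix}
\begin{enumerate}
\item[\rm(a)] There exists $\Theta\in\G(B)$ such that $\{b\in B\mid\Theta(b)=b\}=R$.
\item[\rm(b)] If $r\in\Z^m_{>1}$, then every $\Phi\in\G(B)$ fixes $R$ pointwise.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\Theta$ be the $L[W]$-automorphism of $L[v,W]$ with $\Theta(v)=v+t^rW$. Since
$$
\Theta^{\pm1}(u)=t^{-r}F(v\pm t^rW)\in u+WR[v,W],
$$
it restricts to an element of $\G(B)$. For $0\neq b\in B$, the degree of $\Theta(b)$ in $W$ equals $\deg b$. Hence $b$ is fixed if and only if $b\in B\cap L=R$.

\medskip
\noindent
(b) Suppose that $\Phi$ moves some $t_i$. For $x\in\Gamma:=\{t_1,\ldots,t_m,u,v\}$, write
$$
\Phi^{\pm1}(x)=x+\sum_{j\geqslant1}b^{\pm}_{x,j}W^j,\qquad b^{\pm}_{x,j}\in B,
$$
and set
$$
\lambda:=\max\frac{\deg b^{\pm}_{x,j}-\deg x}{j},
$$
the maximum being taken over the finitely many non-zero $b^{\pm}_{x,j}$. As an element of $\Gamma$ of degree $0$ is moved, $\lambda\geqslant0$. Grade $L[v,W]$ by giving weight $0$ to $L$, weight $1$ to $v$ and weight $-\lambda$ to $W$. By the choice of $\lambda$,
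\begin{equation}\label{gen}
\wt(\Phi^{\pm1}(x))\leqslant\wt(x)\quad\text{for all } x\in\Gamma\cup\{W\}.
\end{equation}

Write a non-zero $f\in B[W]$ as a sum of terms $a_{nj}e_nW^j$ with $0\neq a_{nj}\in R$. The leading forms $a_{nj}\overline{e_n}W^j$ of these terms involve distinct monomials $v^nW^j$, so they cannot cancel. Hence $\wt(f)$ is the largest weight of a term, and $\gr(B[W])=E[W]$. By \eqref{gen}, the maps $\Phi^{\pm1}$ do not increase the weight of any term, and therefore do not increase $\wt(f)$. So they induce mutually inverse graded $k[W]$-automorphisms $\Psi^{\pm1}$ of $E[W]$.

The elements $\overline x$, $x\in\Gamma$, generate $E$, and
$$
\Psi^{\pm1}(\overline x)=\overline x+\sum_j\overline{b^{\pm}_{x,j}}\,W^j ,
$$
where the sum runs over those $b^{\pm}_{x,j}$ at which the maximum $\lambda$ is attained. At least one of these sums is non-empty. Thus $\Psi\in\G(E)$ and $\Psi$ is not the identity.

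By Lemma \ref{sing}, $\Psi$ fixes $R$, so it extends to an $L[W]$-automorphism of $L[W][v]$. By Lemma \ref{std}(i), $\Psi(v)=\alpha v+\beta$ with $\alpha\in L^{*}$ and $\beta\in L[W]$. Setting $W=0$ gives $\alpha=1$. Since $\Psi$ is graded, $\beta$ is zero or homogeneous of weight $1$. But every element of $L[W]$ has weight $\leqslant0$, because $\lambda\geqslant0$. Hence $\beta=0$ and $\Psi$ is the identity, a contradiction.
\end{proof}

\begin{rem}
An exponential map $B\to B[W]$ extends to an element of $\G(B)$, whose inverse is obtained on replacing $W$ by $-W$. Moreover, $\Theta|_B$ is an exponential map. So Theorem \ref{fix} also shows that the Makar-Limanov invariant $\ml(B)$, the ring of elements fixed by all exponential maps, equals $R$ when $r\in\Z^m_{>1}$. This is \cite[Theorem 3.4(a)]{gg}.
\end{rem}

The following result contains Theorem A(i).

\begin{thm}\label{iso}
Let $r\in\Z^m_{>1}$ and $s\in\Z^m_{\geqslant1}$, and let $F,G\in R[V]$ be monic of degrees $d,d'>1$. If $B(r,F)\cong_k B(s,G)$, then $d=d'$ and $s$ is a permutation of $r$.
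\end{thm}

\begin{proof}
Identify $B(s,G)$ with $B=B(r,F)$. Denote its standard generators by $t_1',\ldots,t_m',u',v'$, and put $R':=k[t_1',\ldots,t_m']$. By Theorem \ref{fix}(a) for $B(s,G)$, the ring $R'$ is the set of elements of $B$ fixed by a certain member of $\G(B)$. Hence $R\subseteq R'$ by Theorem \ref{fix}(b). Both rings have transcendence degree $m$, so $R'$ is algebraic over $R$ and contains no element of positive degree in $v$. Thus $R'\subseteq B\cap L=R$, and $R'=R$.

Let $K$ be the field of fractions of $R$. Then $K[v]=K\otimes_RB=K[v']$, so $v'=\gamma v+f$ with $\gamma\in K^{*}$ and $f\in K$. In particular, the degrees in $v$ and in $v'$ agree. Applying Lemma \ref{basis} to both presentations of $B$, we get
$$
t^{-\lfloor n/d\rfloor r}R=\gamma^n\,(t')^{-\lfloor n/d'\rfloor s}R\qquad\text{for all } n\geqslant0 .
$$
Taking $n=1$ gives $\gamma\in R^{*}=k^{*}$. As neither $t^r$ nor $(t')^s$ is a unit of $R$, taking $n=\min(d,d')$ gives $d=d'$ and
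$$
t_1^{r_1}\cdots t_m^{r_m}R=(t_1')^{s_1}\cdots(t_m')^{s_m}R .
$$
Each of the families $(t_i)$ and $(t_i')$ consists of pairwise non-associate primes of $R$. By unique factorisation, there are a permutation $\sigma$ and $c_1,\ldots,c_m\in k^{*}$ such that $t_i'=c_it_{\sigma(i)}$ and $s_i=r_{\sigma(i)}$ for all $i$.
\end{proof}

\begin{rem}
The proof also gives the relation between $F$ and $G$. We have $f=v'-\gamma v\in B\cap K=R$. Further, $G(t',v')-\gamma^dF(t,v)$ lies in $t^rB$ and has degree less than $d$. So by Lemma \ref{basis},
\begin{equation}\label{cong}
G(c_1t_{\sigma(1)},\ldots,c_mt_{\sigma(m)},\gamma v+f)\equiv\gamma^dF(t_1,\ldots,t_m,v)\pmod{t^rR[v]}.
\end{equation}
Conversely, suppose that $s_i=r_{\sigma(i)}$ and that \eqref{cong} holds for some $c_i,\gamma\in k^{*}$ and $f\in R$. With $t_i':=c_it_{\sigma(i)}$ and $v':=\gamma v+f$, we get
$$
B(s,G)\cong R[v',(t')^{-s}G(t',v')]=R[v,t^{-r}F(t,v)]=B(r,F).
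$$
Setting $t_1=\cdots=t_m=0$ in \eqref{cong} recovers \cite[Theorem 3.6(ii)]{gg}. For classifications of this kind in characteristic zero, see \cite{pol} and \cite{evd}.
\end{rem}

We turn to the cylinders. Here the base ring can be arbitrary.

\begin{lem}\label{cyl}
Let $A$ be a ring and let $F\in A[V]$ satisfy $(F,F_V)=A[V]$. For $a\in A$, put $D_a:=A[U,V]/(aU-F)$. If $b\in A$ divides $a$, then $D_{ab}^{[1]}\cong_A D_a^{[1]}$.
\end{lem}

\begin{proof}
Write $a=bc$ and $F(V+aW)=F+aF_VW+a^2h$, with $c\in A$ and $h\in A[V,W]$. The triangular automorphism
$$
W\mapsto W,\qquad V\mapsto V+aW,\qquad Y\mapsto Y+ch
$$
of $A[Y,V,W]$ sends $abY-F$ to $a(bY-F_VW)-F$. Hence
$$
D_{ab}^{[1]}\cong\frac{A[Y,V,W]}{(a(bY-F_VW)-F)}\cong\frac{D_a[Y,W]}{(bY-F_V(v)W-u)},
$$
where $u,v$ are the classes of $U,V$ in $D_a$; the second isomorphism is seen by eliminating $U$ on the right.

Since $F(v)=bcu$ and $(F,F_V)=A[V]$, there are $p,q\in D_a$ with $pb+qF_V(v)=1$. Put
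$$
Y_1:=bY-F_V(v)W-u,\qquad W_1:=qY+pW .
$$
This is an affine change of variables over $D_a$ of determinant $1$. Hence $D_a[Y,W]=D_a[Y_1,W_1]$, and $D_{ab}^{[1]}\cong D_a[Y_1,W_1]/(Y_1)\cong D_a^{[1]}$.
\end{proof}

Theorem A(ii) follows at once.

\begin{thm}\label{stable}
If $(F,F_V)=R[V]$, then $B(r,F)^{[1]}\cong_R B(s,F)^{[1]}$ for all $r,s\in\Z^m_{\geqslant1}$.
\end{thm}

\begin{proof}
By Lemma \ref{cyl} with $A=R$, $a=t^r$ and $b=t_i$, increasing $r_i$ by $1$ does not change the $R$-algebra $B(r,F)^{[1]}$ up to isomorphism. Both $r$ and $s$ are reached from $(1,\ldots,1)$ by such steps.
\end{proof}

In particular, Question 1 has a negative answer over every field and in every dimension $\geqslant2$.

\begin{cor}
For each $m\geqslant1$, the rings
$$
\frac{k[t_1,\ldots,t_m,U,V]}{\big((t_1\cdots t_m)^nU-V^2+V\big)},\qquad n\geqslant1,
$$
are pairwise non-isomorphic $k$-domains of dimension $m+1$ which become isomorphic after adjoining one indeterminate.
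\end{cor}

\begin{proof}
For $F=V^2-V$ we have $F_V^2-4F=1$. Now apply Lemma \ref{basis} and Theorems \ref{iso} and \ref{stable}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aeh} S.S. Abhyankar, P. Eakin and W. Heinzer, {\it On the uniqueness of the coefficient ring in a polynomial ring}, J. Algebra {\bf 23} (1972), 310--342.

\bibitem{alh} B. Alhajjar, {\it LND-filtrations and semi-rigid domains}, arXiv:1501.00445.

\bibitem{bg} I. Boldyrev and S. Gaifullin, {\it Automorphisms of nonnormal toric varieties}, Math. Notes {\bf 110} (2021), 872--886.

\bibitem{cra} A.J. Crachiola, {\it The hypersurface $x+x^2y+z^2+t^3=0$ over a field of arbitrary characteristic}, Proc. Amer. Math. Soc. {\bf 134} (2006), 1289--1298.

\bibitem{cra1} A.J. Crachiola, {\it On automorphisms of Danielewski surfaces}, J. Algebraic Geom. {\bf 15} (2006), 111--132.

\bibitem{dan} W. Danielewski, {\it On a cancellation problem and automorphism groups of affine algebraic varieties}, preprint, Warsaw, 1989.

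\bibitem{dhm} H. Derksen, O. Hadas and L. Makar-Limanov, {\it Newton polytopes of invariants of additive group actions}, J. Pure Appl. Algebra {\bf 156} (2001), 187--197.

\bibitem{dub} A. Dubouloz, {\it Additive group actions on Danielewski varieties and the cancellation problem}, Math. Z. {\bf 255} (2007), 77--93.

\bibitem{evd} P. Evdokimova, {\it Isomorphism classes of multi Danielewski varieties}, arXiv:2607.12639.

\bibitem{gai} S.A. Gaifullin, {\it Automorphisms of Danielewski varieties}, J. Algebra {\bf 573} (2021), 364--392.

\bibitem{gp} S. Gaifullin and M. Petrov, {\it Non-cancellative varieties, maximal tori, and the Makar-Limanov invariant}, arXiv:2607.13593.

\bibitem{gg} P. Ghosh and N. Gupta, {\it On Generalised Danielewski and Asanuma varieties}, arXiv:2208.14238.

\bibitem{com} N. Gupta, {\it On the family of affine threefolds $x^my=F(x,z,t)$}, Compositio Math. {\bf 150} (2014), 979--998.

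\bibitem{ml} L. Makar-Limanov, {\it On the group of automorphisms of a surface $x^ny=P(z)$}, Israel J. Math. {\bf 121} (2001), 113--123.

\bibitem{mat} H. Matsumura, {\it Commutative Ring Theory}, Cambridge University Press, Cambridge, 1986.

\bibitem{mjp} L. Moser-Jauslin and P.-M. Poloni, {\it Isomorphisms between cylinders over Danielewski surfaces}, arXiv:2002.12202.

\bibitem{pol} P.-M. Poloni, {\it Classification(s) of Danielewski hypersurfaces}, arXiv:0912.3241.

\bibitem{saha} D. Saha, {\it On Generalised Danielewski Surfaces over fields of arbitrary characteristic}, arXiv:2506.01457.

\bibitem{sy} V. Shpilrain and J.-T. Yu, {\it Affine varieties with equivalent cylinders}, arXiv:math/0110324.

\end{thebibliography}
\end{document}
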